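\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\ZZ{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\R{\mathbf{R}}
\def\F{\mathcal{F}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\Xh{\widehat X}
\def\Lotimes{\otimes^{\mathbf L}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gv}{gv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Tensor products and Generic Vanishing]{Tensor products and Generic Vanishing on abelian varieties: a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\setlength{\parskip}{.1 in}

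\section{Introduction}

In a series of papers, Pareschi and Popa have studied two positivity
conditions for a coherent sheaf on an abelian variety:
\emph{$M$-regularity} (\cite{pp1}) and the weaker \emph{Generic
Vanishing} condition, or $GV$ (\cite{ppgv}). Both are bounds on the
dimensions of the cohomological support loci of the sheaf. Answering a
question recorded in \cite{ppsurvey}, they proved in \cite{pp3},
Theorem 3.2, that \emph{the tensor product of two $GV$-sheaves is $GV$,
and that of two $M$-regular sheaves is $M$-regular, whenever one factor
is locally free}. The purpose of this note is to prove this theorem
directly from the definitions, in about a page and in any
characteristic.

The proof in \cite{pp3} first converts both conditions into statements
of another kind. For $GV$-sheaves it uses the homological criteria of
Hacon \cite{hacon} and their converses from \cite{ppgv}. For $M$-regular
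sheaves it establishes a criterion in terms of the torsion-freeness of
the Fourier-Mukai transform of the derived dual, by means of
Grothendieck duality, the Auslander-Buchsbaum theorem and a biduality
spectral sequence. The two assertions are then proved one after the
other, using Mukai's inversion theorem and his formula for the transform
of a tensor product \cite{mukai}. Schnell \cite{schnell} has since
streamlined the formalism, but he takes torsion-freeness as the
definition of $M$-regularity, and refers to \cite{pp3} for the
equivalence with the original one.

None of these tools is used here, and the proof of the theorem involves
no derived categories. Apart from the definition of the dual variety, we
need one fact about abelian varieties: Mumford's computation of the
cohomology of the Poincar\'e bundle, on which the earlier proof also
rests. It is recalled in \S2.

The proof is in \S3. We show that a point $\alpha$ can lie in
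$V^n(\F\otimes\E)$ only if one of the addition maps
$V^i(\F)\times V^j(\E)\rightarrow \Xh$ has a large fiber over $\alpha$
(Proposition \ref{fiber}). Since a morphism cannot have too many large
fibers, both assertions follow at once (Theorem \ref{tensor}). The
closest precedents are \cite{pp1}, Proposition 2.9, and \cite{pp3},
Proposition 3.1, where the twists of one factor have no higher
cohomology. From them we borrow the idea of computing on $\Xh$ and
bounding cohomology by the dimension of supports. What we add is to run
this estimate for two arbitrary factors, and to count the fibers as
$\alpha$ varies.

Finally, \S4 is a complement, not needed for the proof. It is asked in
\cite{pp3}, \S3, whether local freeness can be dropped. We show that it
can in dimension at most $3$, and that it cannot on any abelian variety
of dimension at least $4$.

\section{Support loci and the Poincar\'e bundle}

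\noindent
{\bf $GV$-sheaves and $M$-regular sheaves.}
We fix an algebraically closed field $k$ and a $g$-dimensional abelian
variety $X$ over $k$. Its dual $\Xh$ is written additively, $P$ is the
normalized Poincar\'e bundle on $X\times\Xh$, and
$P_\alpha=P_{|X\times\{\alpha\}}$. Points are closed points, and the
empty set has dimension $-\infty$ and codimension $+\infty$. The
\emph{cohomological support loci} of a coherent sheaf $\F$ on $X$ are
the closed sets
$$V^i(\F)=\{\alpha\in\Xh \ | \ H^i(X,\F\otimes P_\alpha)\ne 0\}.$$

\begin{definition}
The sheaf $\F$ is \emph{$GV$} if $\codim V^i(\F)\ge i$ for all $i>0$. It
is \emph{$M$-regular} if $\codim V^i(\F)> i$ for all $i>0$. It
\emph{satisfies $IT_0$} if $V^i(\F)=\emptyset$ for all $i>0$.
\end{definition}

One obtains the same notions by using the supports of the sheaves
$R^ip_{\Xh *}(p_X^*\F\otimes P)$ in place of the $V^i(\F)$. Indeed, by
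base change the two families have the same union over $i\ge n$, for each
$n$.

\noindent
{\bf Standard facts.}
We use freely the projection formula, the Leray spectral sequence, and
the vanishing of the cohomology of a sheaf above the dimension of its
support. We also use the following.

\noindent
(a) (Poincar\'e bundle; \cite{mumford}, \S8 and \S13.) Let
$d:X\times X\rightarrow X$ be the map $d(x,y)=x-y$, and let
$p:X\times\Xh\rightarrow X$ be the projection. Then
$d^*P_\xi\cong P_\xi\boxtimes P_{-\xi}$ for all $\xi\in\Xh$, and
\begin{equation}\label{poincare}
R^qp_*P=0 \ \hbox{ for } q\ne g, \qquad R^gp_*P\cong k(0),
\end{equation}
where $k(0)$ is the structure sheaf of the origin.

\noindent
(b) (K\"unneth formula; \cite{sw}.) For coherent sheaves $\mathcal A$
and $\mathcal B$ on varieties $Y$ and $Z$,
$$H^l(Y\times Z,\mathcal A\boxtimes\mathcal B)\cong
\bigoplus_{i+j=l}H^i(Y,\mathcal A)\otimes H^j(Z,\mathcal B).$$
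Given $f:Z\rightarrow T$, this formula over products of affine open sets
of $Y$ and $T$ says that
$R^q(1_Y\times f)_*(\mathcal A\boxtimes\mathcal B)\cong
\mathcal A\boxtimes R^qf_*\mathcal B$.

\noindent
(c) (Base change; \cite{hartshorne}, III.12.11.) Let $f:Z\rightarrow T$
be a projective morphism of varieties, and $\G$ a coherent sheaf on $Z$,
flat over $T$. If $H^l(Z_t,\G_t)=0$, then $t\notin\Supp R^lf_*\G$.

\section{Support loci of tensor products}

We begin with a statement that requires no positivity. It comes from
computing the cohomology of one sheaf in two ways.

\begin{proposition}\label{fiber}
Let $\F$ be a coherent sheaf and $\E$ a vector bundle on $X$. For every
$\alpha\in V^n(\F\otimes\E)$ there exist $i,j\ge 0$ such that
$$\dim\bigl(V^i(\F)\cap(\alpha-V^j(\E))\bigr)\ge g+n-i-j.$$
\end{proposition}

\begin{proof}
Replacing $\E$ by $\E\otimes P_\alpha$, we may assume that $\alpha=0$.
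Let $\pi=1_X\times p$ and $\rho$ be the projections of
$X\times(X\times\Xh)$ onto $X\times X$ and $\Xh$ respectively, and set
$$\G=\pi^*d^*\E\otimes(\F\boxtimes P).$$

\noindent
\emph{Step 1: projection to $X\times X$.} As $\E$ is locally free, the
projection formula and (b) give
$$R^q\pi_*\G\cong d^*\E\otimes(\F\boxtimes R^qp_*P).$$
By (\ref{poincare}) this is zero for $q\ne g$. For $q=g$ it is the sheaf
$\F\otimes\E$ placed on $X\times\{0\}$, because $d(x,0)=x$. Therefore
$$H^{g+n}(\G)\cong H^n(X,\F\otimes\E)\ne 0.$$

\noindent
\emph{Step 2: projection to $\Xh$.} By Step 1 and the Leray spectral
sequence for $\rho$, there is an $l$ with
$H^{g+n-l}(\Xh,R^l\rho_*\G)\ne 0$. Hence
$$\dim\Supp R^l\rho_*\G\ge g+n-l.$$
The sheaf $\G$ is flat over $\Xh$, being a pullback from $X\times X$
twisted by a line bundle. Its restriction to the fiber over $\xi$ is
$d^*\E\otimes(\F\boxtimes P_\xi)$. The involution $(x,y)\mapsto(x,x-y)$
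of $X\times X$ exchanges $d$ with the second projection, so it carries
this restriction to
$$(\F\boxtimes\E)\otimes d^*P_\xi\cong
(\F\otimes P_\xi)\boxtimes(\E\otimes P_{-\xi}).$$
Now (b) and (c) give
$$\Supp R^l\rho_*\G\subseteq\bigcup_{i+j=l}V^i(\F)\cap(-V^j(\E)),$$
so one of the sets on the right has dimension at least $g+n-l$.
\end{proof}

\begin{theorem}[Pareschi-Popa, \cite{pp3}, Theorem 3.2]\label{tensor}
Let $\F$ be a coherent sheaf and $\E$ a vector bundle on $X$.

\noindent
(1) If both are $GV$, so is $\F\otimes\E$.

\noindent
(2) If both are $M$-regular, so is $\F\otimes\E$.
\end{theorem}

\begin{proof}
Fix $n>0$ with $V^n(\F\otimes\E)\ne\emptyset$. The intersection in
Proposition \ref{fiber} is the fiber over $\alpha$ of the addition map
$$V^i(\F)\times V^j(\E)\longrightarrow\Xh.$$
This map is proper, so the points over which its fiber has dimension at
least $g+n-i-j$ form a closed set $W_{ij}\subseteq\Xh$. By the
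Proposition, the finitely many non-empty $W_{ij}$ cover
$V^n(\F\otimes\E)$. For one of them we thus have
$$\dim V^n(\F\otimes\E)\le\dim W_{ij}\le
\dim V^i(\F)+\dim V^j(\E)-(g+n-i-j),$$
which gives
\begin{equation}\label{main}
\codim V^n(\F\otimes\E)-n\ \ge\
\bigl(\codim V^i(\F)-i\bigr)+\bigl(\codim V^j(\E)-j\bigr).
\end{equation}
Moreover $i+j\ge n>0$, since the fibers have dimension at most $g$.

If $\F$ and $\E$ are $GV$, both summands on the right of (\ref{main})
are non-negative (trivially so for an index equal to $0$). This proves
(1). If they are $M$-regular, then in addition a summand with positive
index is positive. This proves (2).
\end{proof}

The argument yields a little more. Recall that the \emph{generic
vanishing index} of $\F$ is
$\gv(\F)=\min_{i>0}\,(\codim V^i(\F)-i)$.

\begin{corollary}
Let $\F$ and $\E$ be $GV$-sheaves, with $\E$ locally free.

\noindent
(1) We have $\gv(\F\otimes\E)\ge\min\{\gv(\F),\gv(\E)\}$.

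\noindent
(2) {\rm (Cf. \cite{pp3}, Proposition 3.1.)} If one of the two sheaves
satisfies $IT_0$, so does $\F\otimes\E$.
\end{corollary}

\begin{proof}
Part (1) follows from (\ref{main}) and $i+j>0$. For (2), say $\E$
satisfies $IT_0$, the other case being symmetric. If
$V^n(\F\otimes\E)\ne\emptyset$, then Proposition \ref{fiber} must hold
with $j=0$. Thus $g+n-i\le\dim V^i(\F)\le g-i$, and $n=0$.
\end{proof}

\begin{remark}[Relationship with earlier methods]
In derived terms, Steps 1 and 2 identify the cohomology of $\F\otimes\E$
with that of the tensor product of the two Fourier-Mukai transforms, up
to a sign and a shift. This Parseval-type formula goes back to Mukai
(\cite{mukai}, (3.7)), whose inversion theorem is likewise deduced from
(\ref{poincare}). The use of the difference map is familiar from
Pareschi's skew Pontrjagin products \cite{pareschi}. A related lower
bound for the support of a transform is the uncertainty principle of
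Chen (\cite{chen}, Theorem 2.10).
\end{remark}

\begin{remark}[Complexes]\label{complexes}
Proposition \ref{fiber} and Theorem \ref{tensor} hold for the derived
tensor product of any two bounded complexes of coherent sheaves, with
$V^i$ defined by hypercohomology for all $i\in\ZZ$ (cf. \cite{pp3},
Remark 3.3). Indeed, once all functors are derived, the projection
formula needs no local freeness, and Step 1 shows that $\R\pi_*\G$ is
$(\F\Lotimes\E)[-g]$ placed on $X\times\{0\}$. In Step 2, (c) holds for
derived restrictions to the fibers, because $\R\rho_*\G$ is a perfect
complex whose formation commutes with derived base change. The dimension
count is unchanged, as $\codim V^i-i\ge 0$ for all $i\le 0$.
\end{remark}

\section{The local freeness hypothesis}

We now return to the ordinary tensor product, and allow both factors to
be arbitrary coherent sheaves. The first statement and its proof are
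modeled on a result of Sidman for Castelnuovo-Mumford regularity
(\cite{sidman}, Proposition 1.5).

\begin{proposition}\label{small}
Theorem \ref{tensor} holds for coherent sheaves $\F$ and $\E$ if the
locus where neither is locally free has dimension at most $2$. In
particular, it holds for all coherent sheaves when $g\le 3$.
\end{proposition}

\begin{proof}
Consider the spectral sequence
$$E_2^{a,-b}=H^a(X,\mathcal{T}or_b(\F,\E)\otimes P_\alpha)\Rightarrow
H^{a-b}(X,\F\Lotimes\E\otimes P_\alpha).$$
By hypothesis $E_2^{a,-b}=0$ when $a\ge 3$ and $b\ge 1$. Hence for $n>0$
no non-zero differential enters or leaves the position $(n,0)$. It
follows that $V^n(\F\otimes\E)\subseteq V^n(\F\Lotimes\E)$, and Remark
\ref{complexes} applies.
\end{proof}

Both bounds in Proposition \ref{small} are sharp.

\begin{example}
\emph{If $g\ge 4$, there are sheaves $\F$ and $\E$ on $X$ which satisfy
$IT_0$, but whose tensor product is not $GV$.}

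Let $L$ be very ample, and let $t,u,v\in H^0(L)$ be general. Then
$D=\{t=0\}$ is smooth and irreducible, and $u=v=0$ defines a subset of
codimension $2$ in $D$. The map
$$\varphi=\begin{pmatrix}u&v&0&0\\0&u&v&0\\0&0&u&v\\0&0&0&t\end{pmatrix}:
L^{\oplus 4}\longrightarrow (L^2)^{\oplus 4}$$
is injective, since its determinant is $u^3t$. Ample line bundles
satisfy $IT_0$, and this property passes to cokernels of injective maps.
So $\F={\rm Coker}\,\varphi$ satisfies $IT_0$, as does $L^m_{|D}$ for
every $m\ge 2$. We take $\E=L^2_{|D}$.

On $D$ the matrix $\varphi$ has generic rank $3$, and it annihilates the
vector $w=(v^3,-uv^2,u^2v,-u^3)$. Any local section of its kernel is
therefore $fw$, with $f$ a rational function. Since $fu^3$ and $fv^3$
are regular, $f$ is regular outside a subset of codimension $2$, hence
regular. We obtain an exact sequence
$$0\longrightarrow\OO_D\overset{w}{\longrightarrow}(L^3_{|D})^{\oplus 4}
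\overset{\varphi}{\longrightarrow}(L^4_{|D})^{\oplus 4}
\longrightarrow\F\otimes\E\longrightarrow 0.$$
The two middle terms satisfy $IT_0$, and $g-3>0$. Using also the
sequence $0\rightarrow L^{-1}\rightarrow\OO_X\rightarrow\OO_D\rightarrow 0$,
we find for every $\alpha\in\Xh$ that
\begin{align*}
h^{g-3}(\F\otimes\E\otimes P_\alpha)&=h^{g-1}(\OO_D\otimes P_\alpha)\\
&\ge h^g(L^{-1}\otimes P_\alpha)-h^g(P_\alpha)\ge h^0(L)-1>0.
\end{align*}
Thus $V^{g-3}(\F\otimes\E)=\Xh$, and $\F\otimes\E$ is not $GV$.
\end{example}

\end{document}
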